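\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A Direct Analysis of Disclination Lines\\ in Nematic Liquid Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bauman, Park and
Phillips on thin nematic films with three elastic constants. It states that,
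in the limit of vanishing elasticity, Landau--de Gennes minimizers converge to
a uniaxial texture with finitely many half-degree defects, placed so as to
minimize a renormalized energy. We mollify the order parameter at the first
scale where its energy is bounded, and obtain the a priori bounds and the
defects from one inequality. No Pohozaev identity, vortex ball construction,
or result from Ginzburg--Landau theory is used. The Chern--Simons--Higgs model
without magnetic field is covered as well.
\end{abstract}

\section{Introduction}

We study the defects of a thin nematic film in the Landau--de Gennes theory.
The cross section of the film is a bounded, simply connected $C^3$ domain
$\Omega\subset\R^2$. Its state is a field $Q$ of real, symmetric, traceless
$3\times3$ matrices, with energy
\[
F_\e(Q)=\int_\Omega[f_e(Q)+\e^{-2}f_b(Q)],\qquad
f_e=\frac{L_1}2Q_{ij,l}Q_{ij,l}+\frac{L_2}2Q_{ij,j}Q_{il,l}
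+\frac{L_3}2Q_{ij,l}Q_{il,j}.
\]
Repeated indices are summed, and derivatives in $x_3$ are zero. We write
$L=L_2+L_3$ and assume
\begin{equation}\label{ell}
L_1>0,\qquad L_1+L>0.
\end{equation}
On $\partial\Omega$ we prescribe a $C^3$ field
$Q_0=s(\mathbf n_0\otimes\mathbf n_0-\frac13\Id)$ of degree $k/2$. Here
$s\ne0$, $\mathbf n_0$ is a unit vector in the plane of the film, and $k$ is a
positive integer. The energy is minimized over the class $\mathcal A_0$ of
$W^{1,2}$ fields with these boundary values and with $Q_{13}=Q_{23}=0$.
Bauman, Park and Phillips \cite{BPP} determined the behavior of the minimizers
as $\e\to0$. Our purpose is to prove their results by a simpler method.

\subsection{Definitions and Structural Assumptions}

We identify $\R^2$ with $\C$. As in \cite{BPP}, we write $Q\in\mathcal A_0$ in
terms of $p=p_1+ip_2$ and $r$:
\[
Q=Q(p,r)=\begin{bmatrix}\frac r2+p_1&p_2&0\\ p_2&\frac r2-p_1&0\\
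0&0&-r\end{bmatrix}.
\]
Then $\mathcal A_0$ corresponds to the set $A_0$ of pairs
$(p,r)\in W^{1,2}(\Omega;\C\times\R)$ that equal $(\frac{|s|}2u_0,\frac s3)$
on $\partial\Omega$, where $u_0\in C^3(\partial\Omega;\mathbb S^1)$ has degree
$k$. By frame indifference, $f_b(Q)=g_b(|p|^2,r)$. We make the structural
assumptions of \cite{BPP}: for some positive constants $m_1,\dots,m_4$,
\begin{equation}\label{struct}
\left\{\begin{array}{rl}
\text{i)}&g_b\in C^\infty([0,\infty)\times\R),\quad g_b\ge0,\quad
g_b(\frac{s^2}4,\frac s3)=0,\\[3pt]
\text{ii)}&|p|\,|\partial_1g_b|+|\partial_2g_b|\le m_1(|p|^3+|r|^3)+m_2,\quad
g_b\ge m_3(|p|^4+|r|^4)-1,\\[3pt]
\text{iii)}&g_b\ge m_4\big((|p|^2-\frac{s^2}4)^2+(r-\frac s3)^2\big)
\text{ for $(|p|,r)$ near $(\frac{|s|}2,\frac s3)$}.
\end{array}\right.
\end{equation}
These allow $g_b$ to have other zeros, and the classical quartic potential
does have one. With $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$, set
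$G_\e(p,r)=\int_\Omega[g_e+\e^{-2}g_b]$, where
\begin{equation}\label{ge}
g_e=\Big(L_1+\frac L2\Big)|\nabla p|^2+\Big(\frac{3L_1}4+\frac L8\Big)|\nabla r|^2
+2L\operatorname{Re}(\partial p\,\partial r)+|L|\det\nabla p .
\end{equation}
The energies $F_\e$ and $G_\e$ differ by a constant (Lemma \ref{null}).

Let $\Upsilon$ be the set of $k$-tuples of distinct points of $\Omega$. For
$b\in\Upsilon$ let $\theta_\ell$ be the polar angle about $b_\ell$, and put
\[
u_b=e^{i(h_b+\sum_{\ell=1}^k\theta_\ell)},
\]
where $h_b\in C^2(\overline\Omega)$ is the harmonic function, unique modulo
$2\pi$, for which $u_b=u_0$ on $\partial\Omega$. Let
$\Omega_\rho(b)=\Omega\setminus\bigcup_\ell\overline{B_\rho(b_\ell)}$. The
renormalized energy of \cite{BBH} is
\begin{equation}\label{W}
W(b)=\lim_{\rho\to0}\Big[\frac12\int_{\Omega_\rho(b)}|\nabla u_b|^2
-\pi k\ln\frac1\rho\Big].
\end{equation}
The limit exists because
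$|\nabla u_b|^2=|x-b_\ell|^{-2}+O(|x-b_\ell|^{-1})$ near $b_\ell$.

\subsection{Main Results}

The following four statements are those of \cite{BPP}. We abbreviate
$\Omega_\rho=\Omega_\rho(a)$.

\begin{thmA}
Let $(p_j,r_j)$ minimize $G_{\e_j}$ in $A_0$, where $\e_j\downarrow0$. There
is $a\in\Upsilon$ such that, along a subsequence,
\[
(p_j,r_j)\to\Big(\frac{|s|}2u_a,\frac s3\Big)
\]
in $W^{1,2}_{loc}(\overline\Omega\setminus\{a_1,\dots,a_k\})$, in
$C_{loc}(\overline\Omega\setminus\{a_1,\dots,a_k\})$, and in
$C^m_{loc}(\Omega\setminus\{a_1,\dots,a_k\})$ for every $m$. In particular
$(|p_j|,r_j)\to(\frac{|s|}2,\frac s3)$ uniformly on $\overline{\Omega_\rho}$
for each small $\rho>0$. For large $j$,
\[
p_j=|p_j|e^{i(h_j+\sum_\ell\theta_\ell)}\quad\text{on }\overline{\Omega_\rho},
\qquad h_j\in C^2(\overline{\Omega_\rho};\R),
\]
so that $e^{ih_j}$ has degree zero on $\partial\Omega$ and $p_j$ has degree
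one about each $a_\ell$.
\end{thmA}

For an angle $\vartheta$ let
$\mathbf m=(\cos\frac\vartheta2,\sin\frac\vartheta2,0)$ and
$\mathbf m^\perp=(-\sin\frac\vartheta2,\cos\frac\vartheta2,0)$. Then
\begin{equation}\label{frame}
Q(|p|e^{i\vartheta},r)=(\tfrac32r+|p|)\,\mathbf m\otimes\mathbf m
+(\tfrac32r-|p|)\,\mathbf m^\perp\otimes\mathbf m^\perp-r\,\Id ,
\end{equation}
and Theorem A translates as follows.

\begin{corA}
Let $Q_j=Q(p_j,r_j)$ minimize $F_{\e_j}$ in $\mathcal A_0$. Along the
subsequence of Theorem A, and for large $j$, $Q_j$ is given on
$\overline{\Omega_\rho}$ by \eqref{frame} with
$\vartheta=h_j+\sum\theta_\ell$, and has degree $\frac12$ about each $a_\ell$.
It converges, in the same spaces, to the uniaxial field
$s(\mathbf m\otimes\mathbf m-\frac13\Id)$ if $s>0$, and to
$s(\mathbf m^\perp\otimes\mathbf m^\perp-\frac13\Id)$ if $s<0$, where now
$\vartheta=h_a+\sum\theta_\ell$.
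\end{corA}

\begin{thmB}
Let minimizers $(p_j,r_j)$ converge as in Theorem A, and put
$\kappa=(2L_1+L)s^2/4$. Then
$F_{\e_j}(Q_j)=G_{\e_j}(p_j,r_j)-(L_3-L_2+|L|)s^2\pi k/4$, the configuration
$a$ minimizes $W$, and
\[
\lim_{j\to\infty}\Big[G_{\e_j}(p_j,r_j)-\kappa\pi k\ln\frac1{\e_j}\Big]
=\kappa W(a)+k\gamma .
\]
The core energy $\gamma$ depends only on $L_1,L_2,L_3,s$ and $g_b$.
\end{thmB}

\begin{thmC}
Let $\e_j\downarrow0$, and let $u_j$ minimize the Chern--Simons--Higgs energy
$C_{\e_j}(u)=\int_\Omega[\frac12|\nabla u|^2+\e_j^{-2}|u|^2(1-|u|^2)^2]$
subject to $u=u_0$ on $\partial\Omega$. Along a subsequence, $u_j\to u_a$ in
the sense of Theorem A, where $a$ minimizes $W$, and
$C_{\e_j}(u_j)-\pi k\ln\frac1{\e_j}\to W(a)+k\gamma'$ for a fixed constant
$\gamma'$.
\end{thmC}

The model for these results is the Ginzburg--Landau theory of Bethuel, Brezis
and H\'elein \cite{BBH} and Struwe \cite{St}. Two features prevent its direct
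use. The coupling term in \eqref{ge} has no sign, and $g_b$ does not control
the distance to the relevant well. In \cite{BPP} both are handled through the
Euler--Lagrange system, given a bound on $\e^{-2}\int g_b$. The defects are
then located by Lin's structure theorem \cite[Proposition 3.7]{BPP}, which is
related to the vortex ball estimates of Sandier \cite{S} and Jerrard \cite{J}.
The bound on $\e^{-2}\int g_b$ is obtained on a disc from a Pohozaev identity.
It is carried over to $\Omega$ by applying the whole asymptotic analysis on
the disc and arguing as in del Pino and Felmer \cite{dPF}. Later work includes
that of Novack \cite{N} on films with equal elastic constants, and that of
Monteil, Rodiac and Van Schaftingen \cite{MRV}, who treat the Dirichlet energy
with a general connected well by vortex balls. Contreras and Lamy \cite{CL}
prove uniform convergence for anisotropic energies in dimension at least
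three.

Our proof rests on two observations. The first concerns the length $\delta$ at
which $p$ is mollified. We start from the $L^2$ distance of $(p,r)$ to the
well, and stop at the first scale that carries a bounded amount of energy. The
mollified map then has boundedly many vortices, and its coupling with $r$ is
bounded. The scales that were skipped contain more energy than is lost by
skipping them. This one step replaces the Pohozaev identity, the passage from
the disc to $\Omega$, and the structure theorem, and it does not use
minimality. The second observation is that in Morse coordinates near the well,
the singular term of the equation is linear with constant coefficients. It can
therefore be discarded from the estimates of every order. Hardy's inequality
then makes boundary estimates unnecessary.

Several other ingredients are borrowed. The reduction to $G_\e$, the local
comparison in Lemma \ref{strong}, and the absorption of $|\nabla U|^2$ in
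Lemma \ref{reg} have counterparts in \cite{BPP}. Covering by bad discs and the
scheme of the proof of Theorem B come from \cite{BBH}. Almeida and Bethuel
\cite{AB} also regularize a map, by a different method, in order to obtain
boundedly many vortices. Completing the square with a vortex field is an idea
used by Serfaty and Tice \cite{ST}. Lemma \ref{area} combines the
Modica--Mortola argument \cite{M} with the Sobolev inequality. The passage
from interior estimates to continuity at the boundary is familiar for harmonic
maps; see \cite{Q}.

Section 2 normalizes the energy and lists the textbook facts that we use.
Section 3 proves Theorems A, B and C from an a priori estimate, Proposition
\ref{comp}. That proposition is proved in Section 4, independently of the rest
of Section 3.

\section{The Landau--de Gennes Energy}

\begin{lemma}\label{null}
The quadratic form $g_e$ is positive definite. On $A_0$ we have
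$F_\e=G_\e-(L_3-L_2+|L|)s^2\pi k/4$.
\end{lemma}

\begin{proof}
Let $e=|\nabla p|^2+\frac34|\nabla r|^2$. Since
$4|\partial p|^2=|\nabla p|^2+2\det\nabla p$,
\[
g_e=\begin{cases}
L_1e+2L|\partial p+\frac12\bar\partial r|^2&\text{if }L\ge0,\\[2pt]
(L_1+L)e+2|L||\partial p-\frac12\bar\partial r|^2+\frac{|L|}2|\nabla r|^2
&\text{if }L<0.
\end{cases}
\]
This is positive definite by \eqref{ell}. Next, $|\nabla Q|^2=2e$,
$|\dv Q|^2=4|\partial p+\frac12\bar\partial r|^2$, and
$Q_{ij,l}Q_{il,j}=|\dv Q|^2-4\det\nabla p$. Hence
$f_e=g_e-(L_3-L_2+|L|)\det\nabla p$. Finally,
$\int_\Omega\det\nabla p=\pi ks^2/4$.
\end{proof}

Put $z=(u,w)=\frac2{|s|}(p,r-\frac s3)\in\C\times\R$. Then $G_\e=\kappa
E_\e(\,\cdot\,;\Omega)$, where
\[
E_\e(z;D)=\int_D[q(\nabla z)+\e^{-2}V(z)],\qquad
q=\frac{g_e}{2L_1+L},\qquad V(z)=\frac{g_b(|p|^2,r)}\kappa .
\]
We omit $D$ when $D=\Omega$. The admissible class $A$ consists of the
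$W^{1,2}$ maps equal to $(u_0,0)$ on $\partial\Omega$. Let
$\Gamma=\mathbb S^1\times\{0\}$ and $d(z)=\dist(z,\Gamma)$, and write
$e^{i\phi}z=(e^{i\phi}u,w)$. We use only the following consequences of
\eqref{struct} and \eqref{ge}.
\begin{itemize}
\item[(H1)] The form $q$ is positive definite, and
$q(\nabla u,0)=\frac12|\nabla u|^2+\beta\det\nabla u$ for a constant $\beta$.
\item[(H2)] The function $V\ge0$ is smooth, $V(e^{i\phi}z)=V(z)$, $V=0$ on
$\Gamma$, and $V\ge cd^2$ near $\Gamma$ with $c>0$. Moreover $|z|^2\le C(1+V)$
and $|\nabla V|\le C(d+d^5)$ everywhere.
\item[(H3)] The energy on $B_1(0)$ is invariant under
$z(x)\mapsto e^{2i\alpha}z(e^{-i\alpha}x)$, for $\alpha\in\R$.
\end{itemize}
By (H1), $q(\nabla u,0)=\frac12|\nabla u|^2$ when $|u|\equiv1$.

The restriction of $V$ to the half-plane $\{(t,w):t>0\}$ has a nondegenerate
minimum at $(1,0)$. By Morse's lemma there is a smooth diffeomorphism $\Psi_0$
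from a closed disc centered at $0\in\R^2$ onto a neighborhood of $(1,0)$ in
this half-plane, such that $V(\Psi_0(y))=|y|^2$. Set
$\Psi(\phi,y)=e^{i\phi}\Psi_0(y)$, so that
\begin{equation}\label{morse}
V(\Psi(\phi,y))=|y|^2 .
\end{equation}
The map $\Psi$ covers a neighborhood of $\Gamma$. Its derivatives of all
orders are bounded, and so is $(D\Psi)^{-1}$. Fix $\sigma\in(0,\frac12)$ such
that $\{d\le\sigma\}$ lies in the interior of this neighborhood. On
$\{d\le\sigma\}$, the functions $V$, $d^2$ and $|\nabla V|^2$ are comparable.

We use the following inequalities for $\varphi\in C_c^\infty(\R^2)$:
\begin{equation}\label{sob}
\|\varphi\|_2\le C\|\nabla\varphi\|_1,\qquad
\|\varphi\|_4^2\le C\|\varphi\|_2\|\nabla\varphi\|_2,\qquad
\|\nabla\varphi\|_4^2\le C\|\varphi\|_\infty\|D^2\varphi\|_2 .
\end{equation}
The first also holds for $W^{1,1}$ functions on a disc that vanish on half of
its area. Hardy's inequality states that
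$\|\varphi/\dist(\cdot,\partial\Omega)\|_2\le C\|\nabla\varphi\|_2$ for
$\varphi\in W^{1,2}_0(\Omega)$. Let $\cL$ be the Euler--Lagrange operator of
$\int q$, a strongly elliptic system with constant coefficients. We use the
$W^{2,2}$ and Schauder regularity of its Dirichlet problem, and the interior
estimate
\begin{equation}\label{lin}
\|D^2z\|_{L^2(B_{1/2})}\le C\big(\|\cL z\|_{L^2(B_1)}+\|\nabla z\|_{L^2(B_1)}\big).
\end{equation}
See \cite{GM} for these.

\begin{lemma}\label{exist}
Minimizers of $E_\e$ in $A$ exist. They belong to
$C^\infty(\Omega)\cap C^2(\overline\Omega)$ and solve
\begin{equation}\label{EL}
\cL z+\e^{-2}\nabla V(z)=0 .
\end{equation}
For small $\e$ they satisfy $E_\e(z)\le\pi k\ln\frac1\e+C$.
\end{lemma}

\begin{proof}
Existence follows by the direct method. By (H2) and Sobolev's embedding,
\eqref{EL} holds weakly and $\nabla V(z)\in L^2$. So $z\in W^{2,2}(\Omega)$ is
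H\"older continuous, and Schauder theory applies. For the bound, fix
$b\in\Upsilon$ and compare with $(u_b\prod_\ell\min\{1,|x-b_\ell|/\e\},0)$.
\end{proof}

The next lemma controls the set where $z$ is near another zero of $V$.

\begin{lemma}\label{area}
Let $B$ be a disc, and let $z\in W^{1,2}(B)$ satisfy $d(z)\le\sigma/2$ on at
least half of $B$. Put $S=\{x\in B:\sigma/2<d(z)<\sigma\}$. Then
\[
\int_Bd(z)^2\le C\Big(1+\int_S|\nabla z|^2\Big)\int_BV(z).
\]
\end{lemma}

\begin{proof}
Let $\varphi=\min\{(d(z)-\sigma/2)_+,\sigma/2\}$. By (H2),
$d(z)^2\le C(V(z)+\varphi^2)$ and $|S|\le C\int_BV(z)$. By \eqref{sob},
$\|\varphi\|_2^2\le C\|\nabla\varphi\|_1^2\le C|S|\int_S|\nabla z|^2$.
\end{proof}

\section{The Asymptotic Problem}

From now on, $C$ denotes constants that do not depend on $j$. The following
proposition is proved in Section 4. By Lemma \ref{exist} it applies to
minimizers.

\begin{proposition}\label{comp}
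Let $\e_j\to0$, and let $z_j\in A$ satisfy
$E_{\e_j}(z_j)\le\pi k\ln\frac1{\e_j}+C$. Then, along a subsequence:
\begin{itemize}
\item[(i)] $E_{\e_j}(z_j)\ge\pi k\ln\frac1{\e_j}-C$ and
$\e_j^{-2}\int_\Omega V(z_j)\le C$;
\item[(ii)] there are $a\in\Upsilon$ and $h\in h_a+W^{1,2}_0(\Omega)$ such
that, for all small $\rho>0$,
\[
z_j\rightharpoonup z^*=(u^*,0)\ \text{ in }W^{1,2}(\Omega_\rho),\qquad
u^*=e^{i(h+\sum_\ell\theta_\ell)} .
\]
\end{itemize}
\end{proposition}

We begin with a gluing construction. In it, $D$ is either $\Omega_\rho$ or an
annulus, and $\Sigma$ is the union of the inner boundary circles of $D$.

\begin{lemma}\label{glue}
Let $\hat u\in W^{1,2}(D;\mathbb S^1)$. Suppose that $z_j\to(\hat u,0)$ in
$L^2(\Sigma)$ and
\begin{equation}\label{circle}
\int_\Sigma\big[|\partial_\tau z_j|^2+\e_j^{-2}V(z_j)\big]\le C ,
\end{equation}
where $\partial_\tau$ is the tangential derivative. Then for large $j$ there
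are maps $\hat z_j$, equal to $z_j$ on $\Sigma$ and to $(\hat u,0)$ on
$\partial D\setminus\Sigma$, such that
$E_{\e_j}(\hat z_j;D)\to\frac12\int_D|\nabla\hat u|^2$.
\end{lemma}

\begin{proof}
By \eqref{circle}, $\hat u\in W^{1,2}(\Sigma)$ and the convergence on $\Sigma$
is uniform. So $z_j=\hat u\,\Psi(U_j)$ on $\Sigma$, where
$U_j=(\phi_j,y_j)\to0$ uniformly and
$\int_\Sigma[|\partial_\tau U_j|^2+\e_j^{-2}|y_j|^2]\le C$. Let
$t_j=\|U_j\|_\infty+1/j$. Extend $U_j$ into $D$ so that it decreases linearly
to zero along radial segments of length $t_j$, and vanishes elsewhere. Then
\[
\int_D\big[|\nabla U_j|^2+\e_j^{-2}|y_j|^2\big]
\le C\big(t_j+t_j^{-1}\|U_j\|_\infty^2\big)\to0 .
\]
Thus $\hat z_j=\hat u\,\Psi(U_j)$ tends to $(\hat u,0)$ in $W^{1,2}(D)$, and
$\e_j^{-2}\int_DV(\hat z_j)\to0$ by \eqref{morse}.
\end{proof}

\begin{lemma}\label{strong}
Let $z_j$ be minimizers satisfying (i) and (ii) of Proposition \ref{comp}.
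Then $u^*=u_a$. For all small $\rho$, we have $z_j\to z^*$ in
$W^{1,2}(\Omega_\rho)$ and $\e_j^{-2}\int_{\Omega_\rho}V(z_j)\to0$.
\end{lemma}

\begin{proof}
Take any subsequence and any small $\rho_1$. By Fatou's lemma there is
$\rho\in(\rho_1/2,\rho_1)$ such that \eqref{circle} holds on
$\Sigma=\bigcup_\ell\partial B_\rho(a_\ell)$ along a further subsequence. The
traces converge in $L^2(\Sigma)$. For $\psi\in C_c^\infty(\Omega_\rho)$, apply
Lemma \ref{glue} with $\hat u=u^*e^{i\psi}$. Minimality gives
$E_{\e_j}(z_j;\Omega_\rho)\le E_{\e_j}(\hat z_j;\Omega_\rho)$. Expanding $q$
about $\nabla z^*$ and using weak convergence, we find
\[
\frac12\int_{\Omega_\rho}|\nabla u^*|^2
+\limsup_{j\to\infty}\int_{\Omega_\rho}\big[q(\nabla z_j-\nabla z^*)+\e_j^{-2}V(z_j)\big]
\le\frac12\int_{\Omega_\rho}|\nabla(u^*e^{i\psi})|^2 .
\]
The choice $\psi=0$ gives the two limits on $\Omega_{\rho_1}$. They hold for
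the whole sequence, because the subsequence was arbitrary. Varying $\psi$
shows that $h$ is harmonic in $\Omega_\rho$, and hence in
$\Omega\setminus\{a_1,\dots,a_k\}$. Points are removable for $W^{1,2}$
harmonic functions, so $h=h_a$.
\end{proof}

All the stronger forms of convergence come from one interior estimate.

\begin{lemma}\label{reg}
There are constants $\eta_0>0$, $C$ and $C_m$, depending only on $q$, $V$ and
(for $C_m$) on $m$, with the following property. Let $z$ be a smooth solution
of \eqref{EL} in $B_1$, for any $\e>0$, and let $z_0\in\Gamma$. If
\[
\eta^2:=\|z-z_0\|_{W^{1,2}(B_1)}^2+\e^{-2}\int_{B_1}V(z)\le\eta_0^2 ,
\]
then $|z(0)-z_0|\le C\eta$, and $\|z\|_{C^m(B_{1/8})}\le C_m$ for all $m$.
\end{lemma}

\begin{proof}
We first show that $d(z)\le C\eta$ on $B_{1/2}$. Let $t=\min\{\e,\frac12\}$.
Clearly $\|d(z)\|_2\le\eta$, and for small $\eta_0$ Lemma \ref{area} gives
$\|d(z)\|_2\le C\e\eta$. Hence $\|d(z)\|_2\le Ct\eta$. For $x\in B_{1/2}$, the
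map $\tilde z=z(x+t\,\cdot)$ therefore satisfies, on $B_1$,
\[
\|\nabla\tilde z\|_2+\|d(\tilde z)\|_{W^{1,2}}\le C\eta,\qquad
|\cL\tilde z|\le C\big(d(\tilde z)+d(\tilde z)^5\big).
\]
By Sobolev's embedding, $\|\cL\tilde z\|_2\le C\eta$. By \eqref{lin}, the
oscillation of $\tilde z$ on $B_{1/2}$ is at most $C\eta$. Since
$\|d(\tilde z)\|_2\le C\eta$, we get $d(z(x))\le C\eta$.

For small $\eta_0$ we may thus write $z=\Psi(U)$ on $B_{1/2}$, with
$U=(\phi,y)$ and $\|\nabla U\|_2\le C\eta$. By \eqref{morse}, $U$ is a
critical point of $\int[q(D\Psi(U)\nabla U)+\e^{-2}|y|^2]$. Its equation has
the form
\begin{equation}\label{ELU}
-\dv\big(M(U)\nabla U\big)+\e^{-2}(0,y)=N(U)(\nabla U,\nabla U).
\end{equation}
Here $M$ is uniformly positive definite, and $M$, $N$ and all their
derivatives are bounded. Let $\zeta$ be a cutoff function, and let
$\partial^\alpha$ be a derivative of order $m\ge1$. Apply $\partial^\alpha$ to
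\eqref{ELU} and test with $\zeta^2\partial^\alpha U$. The singular term
contributes $\e^{-2}\int\zeta^2|\partial^\alpha y|^2\ge0$, and we discard it.
Integrate by parts once in each of the other two terms, use Young's
inequality, and sum over $\alpha$. This gives
\begin{equation}\label{cacc}
\|\zeta D^{m+1}U\|_2\le C\|\zeta T_m\|_2+C\|D^mU\|_{L^2(\operatorname{supp}\zeta)},
\end{equation}
where $C$ depends on $m$ and $\zeta$ but not on $\e$. Here $T_m$ is the sum of
the products $|D^{m_1}U|\cdots|D^{m_n}U|$ with $n\ge2$, $m_i\ge1$ and
$\sum m_i=m+1$.

For $m=1$ we have $T_1=|\nabla U|^2$, and \eqref{sob} gives
\[
\|\zeta T_1\|_2\le C\|\nabla(\zeta|\nabla U|^2)\|_1
\le C\eta\|\zeta D^2U\|_2+C\eta^2 .
\]
For small $\eta_0$ the first term is absorbed in \eqref{cacc}, so
$\|D^2U\|_{L^2(B_{1/4})}\le C\eta$. The oscillation of $z$ on $B_{1/4}$ is
then at most $C\eta$, and $|z(0)-z_0|\le C\eta$ follows.

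Now let $m\ge2$, and suppose that $\nabla U$ is bounded in $W^{m-1,2}$ on a
disc containing the support of $\zeta$. The derivatives of orders
$1,\dots,m-1$ are bounded there in every $L^n$ with $n<\infty$. So every term
of $T_m$ is bounded in $L^2$, except possibly $|\nabla U||D^mU|$. For that
term, \eqref{sob} gives
\[
\big\|\zeta|\nabla U||D^mU|\big\|_2\le C\|\zeta D^mU\|_4
\le C\big(1+\|\zeta D^{m+1}U\|_2\big)^{1/2}.
\]
Thus \eqref{cacc} bounds $\zeta D^{m+1}U$ in $L^2$. Induction over shrinking
discs containing $B_{1/8}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Pass to the subsequence of Proposition \ref{comp}. Lemma \ref{strong} gives
$z_j\to z^*=(u_a,0)$ in $W^{1,2}(\Omega_\rho)$ for all small $\rho$. Fix
$\rho$ and $0<t<\rho/2$. For $x\in\Omega_\rho$ let
$t_x=\min\{t,\dist(x,\partial\Omega)\}$. On
$B_{t_x}(x)\subset\Omega_{\rho/2}$ we have
$t_x^{-2}\le t^{-2}+4\dist(\cdot,\partial\Omega)^{-2}$ and
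$|\nabla z^*|\le C_\rho$. The map $z_j(x+t_x\,\cdot)$ solves \eqref{EL} in
$B_1$ with parameter $\e_j/t_x$. With $z_0=z^*(x)$, its quantity $\eta$ in
Lemma \ref{reg} satisfies
\[
\eta^2\le C_\rho t^2+C\int_{\Omega_{\rho/2}}\Big[|\nabla(z_j-z^*)|^2
+\frac{|z_j-z^*|^2}{t^2}+\frac{|z_j-z^*|^2}{\dist(\cdot,\partial\Omega)^2}
+\frac{V(z_j)}{\e_j^2}\Big].
\]
The integral does not depend on $x$. It tends to zero by Lemma \ref{strong}
and Hardy's inequality, applied to $z_j-z^*$ cut off near the points $a_\ell$.
So for small $t$ and large $j$, Lemma \ref{reg} applies at every
$x\in\Omega_\rho$. It gives
\[
\limsup_{j\to\infty}\ \sup_{\Omega_\rho}|z_j-z^*|\le C_\rho t .
\]
Letting $t\to0$ proves uniform convergence on $\overline{\Omega_\rho}$. With
$t$ fixed, the lemma also bounds $z_j$ in every $C^m$ on compact subsets of
$\Omega_\rho$, so $z_j\to z^*$ in $C^m_{loc}$. Finally, for large $j$ take
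$h_j=h_a+\operatorname{Arg}(u_j\overline{u_a})$. This function is in
$C^2(\overline{\Omega_\rho})$ by Lemma \ref{exist}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The relation between $F_\e$ and $G_\e$ is in Lemma \ref{null}. Define
\[
\gamma_0(\tau)=\min\{E_\tau(z;B_1):z=(x,0)\text{ on }\partial B_1\}
-\pi\ln\frac1\tau .
\]
Extending a map by $(x/|x|,0)$ and rescaling shows that $\gamma_0$ is
nondecreasing. By Proposition \ref{comp}(i), with $\Omega=B_1$ and $k=1$, it
has a finite limit $\gamma_0(0)$ as $\tau\downarrow0$. By (H3) and scaling,
the least value of $E_\e(\,\cdot\,;B_\rho)$ with boundary values
$(e^{i(\theta+\alpha)},0)$ is $\pi\ln(\rho/\e)+\gamma_0(\e/\rho)$, for every
constant $\alpha$. Put
$\mathcal E_j=E_{\e_j}(z_j)-\pi k\ln\frac1{\e_j}-k\gamma_0(0)$.

Let $b\in\Upsilon$. Near $b_\ell$ we have $u_b=e^{i(\theta_\ell+\psi_\ell)}$
with $\psi_\ell$ smooth. On the annulus
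$B_{2\rho}(b_\ell)\setminus B_\rho(b_\ell)$, interpolate radially between
$\psi_\ell$ on one boundary circle and the constant $\psi_\ell(b_\ell)$ on the
other, in either order. The interpolant has gradient bounded independently of
$\rho$. So the resulting $\mathbb S^1$-valued map has energy
$\pi\ln2+O(\rho)$.

For the upper bound, use $(u_b,0)$ on $\Omega_{2\rho}(b)$, these maps on the
annuli, and minimizers on the discs $B_\rho(b_\ell)$. Letting $j\to\infty$ and
then $\rho\to0$ in \eqref{W} gives $\limsup\mathcal E_j\le W(b)$.

For the lower bound take $b=a$. On $\partial B_\rho(a_\ell)$, the $C^2$
convergence and \eqref{EL} give $V(z_j)\le C|\nabla V(z_j)|^2\le C\e_j^4$, so
\eqref{circle} holds. Apply Lemma \ref{glue} on the annulus, taking for
$\hat u$ the interpolating map that equals $u_a$ on the inner circle. This
extends $z_j|_{B_\rho(a_\ell)}$ to $B_{2\rho}(a_\ell)$ with boundary values
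$(e^{i(\theta_\ell+\psi_\ell(a_\ell))},0)$. Hence, as $j\to\infty$,
\[
E_{\e_j}(z_j;B_\rho(a_\ell))+\pi\ln2+C\rho+o(1)
\ge\pi\ln\frac{2\rho}{\e_j}+\gamma_0(0).
\]
Sum over $\ell$ and add
$E_{\e_j}(z_j;\Omega_\rho)\ge\frac12\int_{\Omega_\rho}|\nabla u_a|^2-o(1)$.
Letting $\rho\to0$ gives $\liminf\mathcal E_j\ge W(a)$. Therefore $a$
minimizes $W$ and $\mathcal E_j\to W(a)$. This is the assertion, with
$\gamma=\kappa\gamma_0(0)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $q=\frac12|\nabla z|^2$ and $V=|u|^2(1-|u|^2)^2+w^2$. Then (H1)--(H3)
hold, and the minimizers of $E_\e$ are the pairs $(u,0)$ with $u$ a minimizer
of $C_\e$. So the two preceding proofs apply.
\end{proof}

Boundary values of negative degree are treated by replacing $u$ with $\bar u$.
This preserves (H1) and (H2), and replaces $e^{2i\alpha}$ by $e^{-2i\alpha}$
in (H3), which serves equally well. One obtains $|k|$ defects of degree
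$-\frac12$, with a possibly different core energy.

\section{The A Priori Estimate}

In this section we prove Proposition \ref{comp}. We drop the index $j$, take
it large, and pass to subsequences freely. Norms are over $\R^2$ unless a set
is indicated.

Choose $R_0\ge2$ with $\overline\Omega\subset B_{R_0}(0)$, and let
$B=B_{2R_0}(0)$. Extend $u_0$ to a compactly supported Lipschitz map on
$\R^2\setminus\Omega$, with $|u_0|\le1$ everywhere and $|u_0|=1$ on
$B_{3R_0}(0)\setminus\Omega$. For instance, extend some $h_b$ and cut off
$u_b$ far away. Set $z=(u_0,0)$ outside $\Omega$. Write $d$ for the function
equal to $d(z)$ in $\Omega$ and to zero elsewhere, and put
\[
P=\e^{-2}\int_\Omega V(z),\qquad\delta_0=\e+\|d\|_2 .
\]
The energy bound gives $\|\nabla z\|_2^2+P\le C_1\ln\frac1\e$. Lemma
\ref{area}, applied on $B$, gives
\begin{equation}\label{d0}
\delta_0^2\le C\e^2(1+P)\Big(1+\int_S|\nabla z|^2\Big).
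\end{equation}
In particular $\delta_0\le C\e\ln\frac1\e$.

Fix a radial mollifier $\omega\ge0$ supported in $B_1$, and let
$\omega_\delta=\delta^{-2}\omega(\cdot/\delta)$. Its Fourier multiplier
$\mu(\xi)=\int\omega(x)e^{-ix\cdot\xi}\,dx$ satisfies
\[
|1-\mu(\xi)|\le C\min\{|\xi|^2,1\},\qquad|\mu(\xi)|\le C\min\{1,|\xi|^{-2}\},
\qquad C_2:=\sup_{|\xi|\ge1}|1-\mu(\xi)|^{-2}<\infty .
\]
Choose $c_0\in(0,\frac12]$ with $q(\nabla z)\ge c_0|\nabla z|^2$, and fix
$K=\max\{2C_1,\,2\pi kC_2/c_0\}$. The constants $C$ below may depend on $K$.

\begin{lemma}\label{scale}
There is $\delta\ge\delta_0$, with $\delta\to0$, such that
$v=\omega_\delta*u$ and $f=u-v$ satisfy
\begin{gather}
\|v\|_\infty\le C,\qquad
\|\nabla v\|_\infty+\|\nabla v\|_4^2+\|D^2v\|_2\le C/\delta,\label{v1}\\
\|f\|_2+\|w\|_2+\big\|1-|v|\big\|_{L^2(B)}\le C\delta,\label{v2}\\
\ln(\delta/\delta_0)\le1+C_2K^{-1}\|\nabla f\|_2^2 .\label{gain}
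\end{gather}
\end{lemma}

\begin{proof}
Let $\hat u$ be the unitary Fourier transform of $u$. We measure the energy at
scale $t$ by
\[
H(t)=\int\min\{t^2|\xi|^4,t^{-2}\}\,|\hat u(\xi)|^2\,d\xi .
\]
This function is continuous and tends to zero as $t\to\infty$. Let $\delta$ be
the smallest $t\ge\delta_0$ with $H(t)\le K$. Since $H>K$ on
$[\delta_0,\delta)$, integration in $t$ gives
\[
K\ln\frac\delta{\delta_0}\le\int_0^\delta H(t)\,\frac{dt}t
\le\int\min\{\delta^2|\xi|^4,|\xi|^2\}\,|\hat u|^2\,d\xi .
\]
The right side is at most $\|\nabla u\|_2^2\le C_1\ln\frac1\e$, so
$\delta\le\e^{-1/2}\delta_0\to0$. Splitting the integral at $|\xi|=1/\delta$
shows that it is also at most $H(\delta)+C_2\|\nabla f\|_2^2$. This proves
\eqref{gain}.

By Plancherel's theorem and the bounds on $\mu$,
\[
\delta^{-2}\|f\|_2^2+\delta^2\|D^2v\|_2^2\le CH(\delta)\le C .
\]
On $B$ we have $|w|\le d$ and $|1-|v||\le d+|f|$. As $\|d\|_2\le\delta$, this
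gives \eqref{v2}. Since $|u|\le1+d$,
\[
|v|\le1+\|\omega_\delta\|_2\|d\|_2\le C,\qquad
|\nabla v|\le\|\nabla\omega_\delta\|_1+\|\nabla\omega_\delta\|_2\|d\|_2\le C/\delta .
\]
The $L^4$ bound follows from \eqref{sob}.
\end{proof}

We next locate the vortices of $v$. Let
$Z=\{x\in\overline B:|v(x)|\le\frac12\}$. At points of $\overline B$ farther
than $\delta$ from $\Omega$ we have $|v-u_0|\le C\delta$. So $Z$ lies within
distance $\delta$ of $\Omega$, and $v$ has degree $k$ on $\partial B$. By
\eqref{v1}, $|v|\le\frac34$ on a disc of radius $c\delta$ about each point of
$Z$. By \eqref{v2}, a maximal $\delta$-separated subset of $Z$ therefore has
boundedly many points.

Along a subsequence the number of these points is constant, and each mutual
distance divided by $\delta$ either stays bounded or tends to infinity. Keep
one point from each group whose mutual distances are $O(\delta)$. We obtain
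$x_1,\dots,x_n\in Z$ and a constant $\Lambda$ with
\[
Z\subset\bigcup_iB_{\Lambda\delta}(x_i),\qquad
|x_i-x_l|/\delta\to\infty\quad(i\ne l).
\]
The degree $n_i$ of $v$ on $\partial B_{\Lambda\delta}(x_i)$ is bounded by
\eqref{v1}, so we may assume that it does not depend on $j$. We have
$\sum n_i=k$. With $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$, define
\begin{gather*}
\lambda(x)=\ln\min\{1,\max\{|x|,\delta\}\},\qquad
\Phi(x)=\sum_in_i\lambda(x-x_i),\qquad Y=\nabla^\perp\Phi,\\
R=\nabla v-ivY,\qquad I=-\sum_in_i\Phi(x_i).
\end{gather*}
The function $\Phi$ has compact support in $B$, and
$\|Y\|_\infty+\|Y\|_4^2\le C/\delta$.

\begin{lemma}\label{square}
We have
$\displaystyle\frac12\int_B|\nabla v|^2=\pi I+\frac12\int_B|R|^2+O(1)$.
\end{lemma}

\begin{proof}
Write $v\times\nabla v=\operatorname{Im}(\bar v\nabla v)$. Then
\[
|\nabla v|^2=|R|^2+2(v\times\nabla v)\cdot Y-|v|^2|Y|^2 .
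\]
Let $J=\chi(|v|^2)\,v\times\nabla v$, where $\chi$ is smooth on $[0,\infty)$
and $\chi(t)=1/t$ for $t\ge\frac14$. Replacing $v\times\nabla v$ by $J$, and
$|v|^2$ by $1$, changes the integral over $B$ by at most
\[
C\big\|1-|v|\big\|_{L^2(B)}\big(\|\nabla v\|_4^2+\|Y\|_4^2\big)\le C .
\]
On $B\setminus Z$ the field $J$ is the gradient of the phase of $v$, so
$\curl J=0$ there. On $B_{\Lambda\delta}(x_i)$ we have
$|\curl J|\le C|\nabla v|^2\le C\delta^{-2}$ and $|\Phi-\Phi(x_i)|\le C$, and
the integral of $\curl J$ over this disc is $2\pi n_i$. Hence
\[
\int_BJ\cdot Y=-\int_B\Phi\curl J=2\pi I+O(1).
\]
The measure $\Delta\lambda/2\pi$ is the uniform probability measure on
$\partial B_\delta$ minus the one on $\partial B_1$. The mean of $\Phi$ over
$\partial B_\delta(x_i)$ is $\Phi(x_i)+O(1)$. Its mean over any unit circle is
$O(1)$, because $|\lambda(x)|\le\ln^+(1/|x|)$. So
$\int_B|Y|^2=-\langle\Delta\Phi,\Phi\rangle=2\pi I+O(1)$, and the lemma
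follows.
\end{proof}

\begin{lemma}\label{cluster}
We have $I\ge k\ln\frac1\delta-C$. If also $I\le k\ln\frac1\delta+C$, then
every $n_i$ is $0$ or $1$, and the $k$ points with $n_i=1$ have mutual
distances bounded away from zero.
\end{lemma}

\begin{proof}
Since $-\lambda(x)=\int_\delta^1\mathbf 1_{\{|x|<t\}}\,dt/t$,
\[
I-k\ln\frac1\delta=\int_\delta^1\Big(\sum_{i,l\,:\,|x_i-x_l|<t}n_in_l-k\Big)\frac{dt}t .
\]
The expression in parentheses is bounded. Outside a set of $t$ of
$dt/t$-measure at most $n^2\ln2$, no distance $|x_i-x_l|$ lies in $[t,2t)$.
For such $t$ the relation $|x_i-x_l|<t$ is an equivalence relation. The
expression then equals $\sum\nu(\nu-1)\ge0$, where the integer $\nu$ runs over
the total degrees of the classes.

Let $t_0$ be the smallest of $1$ and the distances $|x_i-x_l|$, $i\ne l$. For
$t<t_0$ the classes are single points, so
\[
I-k\ln\frac1\delta\ge\sum_in_i(n_i-1)\ln\frac{t_0}\delta-C .
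\]
This proves the first claim. Since $t_0/\delta\to\infty$, an upper bound
forces $n_i\in\{0,1\}$. In that case
$I-k\ln\frac1\delta=\sum_{i\ne l}n_in_l\ln^+(1/|x_i-x_l|)$, which gives the
last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
Expand $\int_{\R^2}q(\nabla z)$ using $z=(v,0)+(f,w)$. After one integration
by parts, the mixed terms are at most
$C\|D^2v\|_2(\|f\|_2+\|w\|_2)\le C$. Also $\int_{\R^2}\det\nabla v=0$, and the
elastic energy of $z$ outside $\Omega$ is a constant. So (H1) and Lemma
\ref{square} give
\begin{equation}\label{lower}
E_\e(z)\ge\pi I+c_0X-C,\qquad
X:=1+\|R\|_{L^2(B)}^2+\|\nabla f\|_2^2+\|\nabla w\|_2^2+P .
\end{equation}
The set $S$ in \eqref{d0} has area at most $C\|d\|_2^2\le C\delta^2$, and
$|\nabla v|\le C/\delta$. Hence $\int_S|\nabla z|^2\le CX$, and \eqref{d0}
gives $\delta_0\le C\e X$. By \eqref{gain} and the choice of $K$,
\begin{equation}\label{loss}
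\pi k\ln\frac\delta\e\le\frac{c_0}2X+\pi k\ln X+C .
\end{equation}
Combining \eqref{lower} and \eqref{loss} with
$E_\e(z)\le\pi k\ln\frac1\e+C$, we arrive at
\[
\pi\Big(I-k\ln\frac1\delta\Big)+\frac{c_0}2X\le\pi k\ln X+C .
\]
The first term is bounded below by Lemma \ref{cluster}. Therefore $X\le C$ and
$I\le k\ln\frac1\delta+C$, and \eqref{loss} gives $\delta\le C\e$. With
\eqref{lower}, this proves (i).

By Lemma \ref{cluster}, we may assume that the $k$ points with $n_i=1$
converge to distinct points $a_1,\dots,a_k\in\overline\Omega$. Away from these
points, $Y$ converges boundedly and almost everywhere to
\[
Y^*=\sum_\ell\mathbf 1_{B_1(a_\ell)}\nabla\theta_\ell .
\]
Now $\nabla v=ivY+R$, with $v$ bounded and $R$ bounded in $L^2(B)$. So along a
subsequence $v$ converges weakly in
$W^{1,2}(B\setminus\bigcup_\ell\overline{B_\rho(a_\ell)})$, for every small
$\rho$, to a map $u^*$ with
\begin{equation}\label{limit}
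\nabla u^*-iu^*Y^*\in L^2(B).
\end{equation}
By \eqref{v2} and $X\le C$, we have $|u^*|=1$ and $(f,w)\rightharpoonup0$ in
$W^{1,2}(\R^2)$. Hence $z\rightharpoonup(u^*,0)$ on the same sets, and
$u^*=u_0$ on $B\setminus\Omega$. Since $u_0$ is Lipschitz, \eqref{limit} shows
that $Y^*\in L^2(B\setminus\Omega)$. This excludes $a_\ell\in\partial\Omega$,
so $a\in\Upsilon$.

Finally, let $g=u^*e^{-i\sum\theta_\ell}$. By \eqref{limit} its gradient is
square integrable. Points are removable, so $g\in W^{1,2}(B;\mathbb S^1)$. The
field $g\times\nabla g$ has curl $2\det\nabla g=0$, so it equals $\nabla h$
for some $h\in W^{1,2}(B)$. Then $ge^{-ih}$ is constant, and we normalize $h$
so that $g=e^{ih}$. The function $h$ is Lipschitz on
$B\setminus\overline\Omega$, and $e^{ih}=e^{ih_a}$ on the connected curve
$\partial\Omega$. After adding a multiple of $2\pi$ we have $h=h_a$ on
$\partial\Omega$. This proves (ii).
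\end{proof}

\end{document}
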